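\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Counterexamples to the Milnor Conjecture]{A Short Construction of Counterexamples\\ to the Milnor Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bru\`e, Naber and Semola disproved the Milnor conjecture by realizing every subgroup of $\dQ/\dZ$ as the fundamental group of a complete manifold $M^7$ with $\Ric\geq 0$. We give a short and elementary proof of their theorem. The construction takes place in dimension six, where it gives $\Ric>0$.

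Two observations account for the simplification. First, the piece which enlarges the fundamental group can be written in closed form from a superharmonic function on $\dR^3$. Second, the twisting between consecutive pieces is a gauge transformation, and so it can be carried out along a line segment of connections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nonnegative Ricci curvature places strong restrictions on the fundamental group of a complete manifold. By Milnor \cite{Milnor} the finitely generated subgroups of $\pi_1(M)$ grow polynomially, and by Gromov \cite{Gromov} they are then almost nilpotent. Milnor conjectured in 1968 that $\pi_1(M)$ is itself finitely generated. This is true in dimension two by Cohn-Vossen \cite{CV}, and in dimension three by Liu \cite{Liu}, who built on work of Schoen and Yau.

The conjecture was disproved by Bru\`e, Naber and Semola, first in dimension seven \cite{BNS7} and then in dimension six \cite{BNS6}. Their examples rest on an equivariant twisting theorem for metrics of positive Ricci curvature. In \cite{BNS7} it is proved by deforming the orbit space of a circle action in several stages and lifting the deformation with Yang--Mills connections. The version in \cite{BNS6} is harder still.

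Wu and Yan \cite{WY} have since found examples with $\Ric>0$ in the remaining dimensions. They realize the Pr\"ufer $2$-group in dimension four, and all subgroups of $\dQ/\dZ$ in dimension five. Their building blocks require Perelman's necks and gluing theorem \cite{Perelman}, an equivariant rounding of boundary metrics (by Ricci flow in the Pr\"ufer case), and a further interpolation of holonomies.

\subsection{Main Results on Fundamental Groups}

The purpose of this paper is to give a direct proof of the following, which contains \cite[Theorem 1.1]{BNS7}.

\begin{theorem}[Infinitely Generated Fundamental Group]\label{t:main}
Every subgroup $\Gamma\leq\dQ/\dZ$ is the fundamental group of a smooth complete manifold $M^6$ with $\Ric>0$. In particular, $M^6\times\dR$ is a smooth complete seven manifold with $\Ric\geq0$ and fundamental group $\Gamma$.
\end{theorem}

The proof needs none of the tools just listed. Besides van Kampen's theorem it uses only the textbook curvature formulas recalled in Section \ref{s:prelim}. Its two main points are the following.

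\begin{enumerate}
\item If $u>0$ and $\Delta u<0$ on a compact domain in $\dR^3$, then
\[
u^{3/2}g_{\dR^3}+\lambda^2u^{-1/2}g_{S^3}
\]
has $\Ric>0$ for small $\lambda$. Giving $u$ a number of poles produces, in one formula, the piece which enlarges the fundamental group.
\item The diffeomorphism of $S^2\times S^3$ which untwists the circle action is a gauge transformation of the trivial $S^2$ bundle over $S^3$. The affine path between the two resulting flat connections is circle invariant, and has $\Ric>0$ when the fibers are small. This replaces the twisting theorem.
\end{enumerate}

The statement of Theorem \ref{t:main} is not new, and \cite{WY} reaches lower dimensions. We also do not revisit the other results of \cite{BNS7,BNS6}, on mapping class groups and on the geometry at infinity.

\subsection{Sources of the Ideas}

The topological scheme, which alternates cyclic extension with untwisting, is that of \cite{BNS7}. The cross section $S^2\times S^3$ with even weights comes from \cite{BNS6}, and our map $\phi_\ell$ is adapted from \cite[Section 6.1]{BNS7}. As in \cite{WY}, we assemble the quotient directly as a chain of cobordisms.

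Shrinking the fibers of a connection metric to obtain $\Ric>0$ goes back to Poor \cite{Poor} and Nash \cite{Nash}. Paths of such metrics appear in \cite{CW} and, on the orbit space, as one stage of the argument in \cite{BNS7}. Our point is that one such path, on the cross section itself, does all of the twisting. Lemma \ref{l:cone} is a variant of a lemma of Colding and Naber \cite[Lemma 2.1]{CN}, and Proposition \ref{p:step3} is a special case of Perelman's gluing theorem. We prove both.

The exponents in (1) are the classical Einstein frame normalization of Kaluza--Klein theory. Potentials with several poles are familiar from the Gibbons--Hawking ansatz, a variant of which gives $\Ric>0$ in \cite{BNSnil}. Related uses of a small sphere factor are found in \cite{SY,HNW}, and of a Green's function in \cite{AX}.

\section{Geometric and Topological Outline for Theorem \ref{t:main}}\label{s:outline}

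In this Section we define the pieces of $M$ as smooth manifolds, and then explain informally how their metrics will fit together. It suffices to treat $\Gamma=\dQ/\dZ$, because the other subgroups are then realized by Riemannian covering spaces.

\subsection{Decomposing the Group}

View $\dQ/\dZ$ as the torsion subgroup of $S^1=\dR/2\pi\dZ$. For $j\geq0$ let $\Gamma_j<S^1$ be the subgroup of order $N_j\equiv(j+2)!$, so that $\Gamma_0<\Gamma_1<\cdots$ has union $\dQ/\dZ$. Every $N_j$ is even, and we define the integers
\[
\ell_0\equiv1\,,\qquad \ell_j\equiv N_{j-1}/2\,,\qquad k_j\equiv N_j/N_{j-1}\qquad(j\geq1)\,.
\]

Let $S^3\subset\dH$ be the unit quaternions and let $S^2\subset\dR^3=\operatorname{Im}\dH$. For an integer $\ell\geq0$, the \emph{$\ell$-action} of $S^1$ on $\dR^3\times S^3$, and on $S^2\times S^3$, is
\[
\theta\cdot_\ell(x,q)\equiv\big(e^{\qi\ell\theta}xe^{-\qi\ell\theta},\,e^{\qi\theta}q\big)\,.
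\]
It is free, and it rotates $\dR^3$ about the $\qi$-axis by the angle $2\ell\theta$.

\subsection{Topological Outline}\label{ss:topology}

Let $\Omega_0\subset\dR^3$ be a closed ball centered at the origin. For $k\geq2$, let $\Omega_k$ be such a ball with $k$ open balls removed. The removed balls have disjoint closures in the interior, and are cyclically permuted by the rotation of angle $2\pi/k$ about the $\qi$-axis. The radii will be fixed in Section \ref{s:step1}. Define
\[
P_0\equiv(\Omega_0\times S^3)/\Gamma_0\,,\qquad P_j\equiv(\Omega_{k_j}\times S^3)/\Gamma_j\quad(j\geq1)\,,
\]
where $\Gamma_j$ acts through the $\ell_j$-action. For $j\geq1$ the generator $2\pi/N_j$ of $\Gamma_j$ rotates $\dR^3$ by $2\pi/k_j$. Thus $\Gamma_j$ permutes the holes transitively, and the stabilizer $\Gamma_{j-1}$ of a hole acts trivially on $\dR^3$. Using polar coordinates about the origin and about the center of one hole, the outer and inner boundaries of $P_j$ become
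\begin{equation}\label{e:boundaries}
\begin{aligned}
\partial_+P_j&=(S^2\times S^3)/\Gamma_j&&\text{for the $\ell_j$-action}\,,\\
\partial_-P_j&=(S^2\times S^3)/\Gamma_{j-1}&&\text{for the $0$-action}\,.
\end{aligned}
\end{equation}
The first piece $P_0$ has only an outer boundary.

To attach $P_{j+1}$ to $P_j$ we must convert the $\ell_j$-action into the $0$-action. For $\ell\geq1$ write $q=q_1+q_2\qj$ with $q_1,q_2\in\dC$, and define $F:S^3\to S^3$ and $\phi_\ell:S^2\times S^3\to S^2\times S^3$ by
\begin{equation}\label{e:phi}
F(q)\equiv\frac{q_1^\ell+q_2^\ell\,\qj}{|q_1^\ell+q_2^\ell\,\qj|}\,,\qquad
\phi_\ell(z,q)\equiv\big(F(q)^{-1}zF(q),\,q\big)\,.
\end{equation}
Then $\phi_\ell$ is a diffeomorphism. Since $F(e^{\qi\theta}q)=e^{\qi\ell\theta}F(q)$, it satisfies
\begin{equation}\label{e:equivariance}
\phi_\ell\big(\theta\cdot_\ell(z,q)\big)=\theta\cdot_0\phi_\ell(z,q)\,.
\end{equation}
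Hence $\phi_{\ell_j}$ descends to a diffeomorphism $\partial_+P_j\to\partial_-P_{j+1}$. Let the \emph{neck} $X_j$ be the product of a compact interval with $\partial_+P_j$. Attach its left end to $P_j$ by the identity, and its right end to $P_{j+1}$ by $\phi_{\ell_j}$. Our manifold is the chain
\begin{equation}\label{e:chain}
M\equiv P_0\cup X_0\cup P_1\cup X_1\cup P_2\cup\cdots\,.
\end{equation}

\subsection{Geometric Outline}

Each $P_j$ will have a convex outer boundary. For $j\geq1$, its inner boundary will look like a cone of slope $2/5$ over $S^2$, crossed with a three sphere which we may take as small as we like.

The neck $X_j$ will be a cone whose cross section changes very slowly. Such a cone has $\Ric>0$ provided the cross sections have $\Ric>4$ and their volume form decreases. Along the neck we shrink $S^2$, perform the twist, and then reopen $S^2$ to slope $2/5$. The last move gains volume, and we pay for it by shrinking $S^3$. This is harmless, because $P_{j+1}$ accepts any sufficiently small three sphere.

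\section{Inductive Construction for Theorem \ref{t:main}}\label{s:induction}

We now state three Propositions and deduce Theorem \ref{t:main} from them. They are proved in Sections \ref{s:step1}, \ref{s:step2} and \ref{s:step3}. We call a metric \emph{doubly warped} if it has the form
\begin{equation}\label{e:dw}
dr^2+f(r)^2g_{S^2}+b(r)^2g_{S^3}\,,
\end{equation}
where $g_{S^2}$ and $g_{S^3}$ are the unit round metrics. Such a metric is invariant under every $\ell$-action.

\subsection{The Steps of the Inductive Construction}

\begin{proposition}[Step 1: The Model Spaces]\label{p:step1}
Let $k\geq2$. For a suitable $\Omega_k$ and every sufficiently small $\epsilon>0$, there is a metric with $\Ric>0$ on $\Omega_k\times S^3$ with the following properties.
\begin{enumerate}
\item It is invariant under the isometries of $S^3$, and under the rotation of $\Omega_k$ by $2\pi/k$.
\item In polar coordinates about the origin it is doubly warped near the outer boundary, with $r$ increasing outward and $f',b'>0$.
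\item In polar coordinates about the center of each hole, near the boundary $\{r=1\}$ of that hole, it equals
\[
dr^2+(2r/5)^2g_{S^2}+\epsilon^2r\,g_{S^3}\,,\qquad r\geq1\,.
\]
\end{enumerate}
There is also a metric with $\Ric>0$ on $\Omega_0\times S^3$ which satisfies (2) and is invariant under every $\ell$-action.
\end{proposition}

\begin{proposition}[Step 2: The Twisting Neck]\label{p:step2}
Let $\ell\geq1$ be an integer and let $f_0,b_0,\kappa>0$. For every sufficiently small $\epsilon>0$ there are $r_0>0$, $r_1\geq r_0+1$, and a metric $dr^2+g_r$ with $\Ric>0$ on $[r_0,r_1]\times S^2\times S^3$ with the following properties.
\begin{enumerate}
\item It is invariant under the $\ell$-action.
\item Near $r_0$ it is doubly warped, and at $r_0$ we have
\[
f=f_0\,,\qquad b=b_0\,,\qquad f'/f<\kappa\,,\qquad b'/b<\kappa\,.
\]
\item Near $r_1$ it is the pullback by $\mathrm{id}\times\phi_\ell$ of a doubly warped metric with $f(r)=2r/5$, and at $r_1$ we have
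\[
b=\epsilon r_1\,,\qquad b'/b>1/(2r_1)\,.
\]
\end{enumerate}
\end{proposition}

\begin{proposition}[Step 3: Smoothing the Corners]\label{p:step3}
Let $f,b$ be positive continuous functions on $[-a,a]$. Suppose that on each of $[-a,0]$ and $[0,a]$ they are smooth and \eqref{e:dw} has $\Ric>0$. Suppose also that
\[
f'(0^-)\geq f'(0^+)\,,\qquad b'(0^-)\geq b'(0^+)\,.
\]
Then $f$ and $b$ can be changed in an arbitrarily small neighborhood of $0$ so that \eqref{e:dw} is smooth and has $\Ric>0$.
\end{proposition}

\subsection{Proof of Theorem \ref{t:main}}

\subsubsection*{Constructing the metric}
Give $P_0$ the metric induced from Proposition \ref{p:step1}. Suppose that $P_j$ has been given a constant multiple of a metric induced from that Proposition. Let $f_0,b_0$ be the values of its warping functions on $\partial_+P_j$, and let $\kappa>0$ be the smaller of $f'/f$ and $b'/b$ there. Choose $\epsilon$ small enough both for Proposition \ref{p:step2} with the data $(\ell_j,f_0,b_0,\kappa)$ and for Proposition \ref{p:step1} with $k=k_{j+1}$.

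The metric of Proposition \ref{p:step2} descends to $X_j$. The metric of Proposition \ref{p:step1} descends to $P_{j+1}$, and we multiply it by $r_1^2$. Near $\partial_-P_{j+1}$ it then reads
\[
dr^2+(2r/5)^2g_{S^2}+\epsilon^2r_1r\,g_{S^3}\,,\qquad r\geq r_1\,,
\]
so that $f=2r/5$, and at $r=r_1$ we have $b=\epsilon r_1$ and $b'/b=1/(2r_1)$. This completes the inductive step.

Consider now the two ends of $X_j$. By \eqref{e:boundaries} and \eqref{e:equivariance}, each end has a neighborhood in $M$ which is the quotient by $\Gamma_j$ of a piecewise smooth doubly warped product. The action is the $\ell_j$-action at the left end. At the right end, in the coordinates given by $\phi_{\ell_j}$, it is the $0$-action. By (2) and (3) of Proposition \ref{p:step2}, the functions $f,b$ are continuous across each end, and their derivatives do not jump upward.

Apply Proposition \ref{p:step3} in pairwise disjoint neighborhoods of all these ends. The new metrics are still doubly warped, so they descend to the quotients. We obtain a smooth metric with $\Ric>0$ on $M$.

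\subsubsection*{Completeness}
Let $W_j\equiv P_0\cup X_0\cup\cdots\cup P_j$. These compact sets exhaust $M$. After smoothing, the metric on each neck still has the form $dr^2+g_r$, so a curve which crosses a neck has length at least $r_1-r_0\geq1$. A curve which starts in $P_0$ and leaves $W_j$ crosses $j$ necks. Hence every bounded set lies in some $W_j$, and $M$ is complete.

\subsubsection*{The fundamental group}
The spaces $\Omega_k\times S^3$ and $S^2\times S^3$ are simply connected. We may therefore identify $\pi_1(P_j)$ and $\pi_1(\partial_+P_j)$ with the deck group $\Gamma_j$, and $\pi_1(\partial_-P_{j+1})$ with $\Gamma_j$ as well. All the maps involved lift to equivariant maps. Thus $\partial_+P_j\subset P_j$ and $\phi_{\ell_j}$ induce the identity of $\Gamma_j$, while $\partial_-P_{j+1}\subset P_{j+1}$ induces the inclusion $\Gamma_j<\Gamma_{j+1}$.

Suppose that $P_j\subset W_j$ induces an isomorphism on $\pi_1$, as it does for $j=0$. Van Kampen's theorem gives
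\[
\pi_1(W_{j+1})=\Gamma_j*_{\Gamma_j}\Gamma_{j+1}=\Gamma_{j+1}\,.
\]
So the same holds for $j+1$, and $W_j\subset W_{j+1}$ induces the inclusion $\Gamma_j<\Gamma_{j+1}$. It follows that
\[
\pi_1(M)=\varinjlim\Gamma_j=\dQ/\dZ\,.
\]
For any $\Gamma\leq\dQ/\dZ$, the corresponding Riemannian cover of $M$ is complete, has $\Ric>0$, and has fundamental group $\Gamma$. This proves Theorem \ref{t:main}, given the three Propositions. \qed

\section{Preliminaries}\label{s:prelim}

We collect the curvature formulas which will be used below.

\subsection{Warped Products}

Let $b>0$ be a function on a manifold $(B,\hat g)$, and consider $\hat g+b^2g_{S^3}$ on $B\times S^3$. By \cite[9.106]{Besse} the mixed Ricci terms vanish, and for a unit vector $U$ tangent to $S^3$,
\begin{equation}\label{e:warped}
\Ric|_{TB}=\Ric_{\hat g}-3\frac{\hat\nabla^2b}{b}\,,\qquad
\Ric(U,U)=\frac{2}{b^2}-\frac{\hat\Delta b}{b}-2\frac{|\hat\nabla b|^2}{b^2}\,.
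\end{equation}
For the metric \eqref{e:dw}, set $v\equiv\log f$ and $w\equiv\log b$. The Ricci tensor is diagonal, and its eigenvalues along $\partial_r$, $S^2$ and $S^3$ are respectively
\begin{equation}\label{e:dwRic}
\begin{gathered}
-2v''-3w''-2(v')^2-3(w')^2\,,\\
e^{-2v}-v''-v'(2v'+3w')\,,\qquad 2e^{-2w}-w''-w'(2v'+3w')\,.
\end{gathered}
\end{equation}

\subsection{Families of Cross Sections}

Let $g=dr^2+g_r$, and let $\cS\equiv\frac12g_r^{-1}\partial_rg_r$ be the shape operator of the slices. For $V$ tangent to a slice, the Riccati, Codazzi and Gauss equations give
\begin{equation}\label{e:slices}
\begin{aligned}
\Ric(\partial_r,\partial_r)&=-\tr\partial_r\cS-\tr\cS^2\,,\\
\Ric(\partial_r,V)&=(\operatorname{div}_{g_r}\cS)(V)-V(\tr\cS)\,,\\
\Ric(V,V)&=\Ric_{g_r}(V,V)-g_r\big((\partial_r\cS+(\tr\cS)\cS)V,V\big)\,.
\end{aligned}
\end{equation}

\subsection{Riemannian Submersions}\label{ss:submersions}

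An $SO(3)$ connection on an $S^2$ bundle over a closed manifold $(B,g_B)$ determines a metric on the total space. The projection is a Riemannian submersion with the given horizontal distribution, and the fibers are totally geodesic round spheres of any prescribed radius $\alpha$; see \cite[9.59]{Besse}. For unit vertical $U$ and unit horizontal $H$, the canonical variation formulas \cite[9.70]{Besse} give, as $\alpha\to0$,
\begin{equation}\label{e:submersion}
\begin{gathered}
\Ric(U,U)\geq\alpha^{-2}\,,\qquad\Ric(U,H)=O(\alpha)\,,\\
\Ric(H,H)=\Ric_{g_B}(H,H)+O(\alpha^2)\,.
\end{gathered}
\end{equation}
The errors are controlled by the curvature of the connection and its first covariant derivative. In particular they are uniform along a compact smooth path of connections.

\section{Step 1: The Model Spaces}\label{s:step1}

This Section proves Proposition \ref{p:step1}. Here $\nabla$ and $\Delta$ are Euclidean.

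\subsection{The Superharmonic Ansatz}

\begin{lemma}\label{l:ansatz}
Let $u$ be a smooth function on a compact domain $\Omega\subset\dR^3$, with $u>0$ and $\Delta u<0$. Then for all sufficiently small $\lambda>0$ the metric
\begin{equation}\label{e:ansatz}
u^{3/2}g_{\dR^3}+\lambda^2u^{-1/2}g_{S^3}
\end{equation}
on $\Omega\times S^3$ has $\Ric>0$.
\end{lemma}

\begin{proof}
Write $u=e^{4\psi}$, so that \eqref{e:ansatz} is the warped product with $\hat g=e^{6\psi}g_{\dR^3}$ and $b=\lambda e^{-\psi}$. The formulas for a conformal change \cite[1.159]{Besse} give
\begin{align*}
\Ric_{\hat g}&=-3\nabla^2\psi+9\,d\psi\otimes d\psi-\big(3\Delta\psi+9|\nabla\psi|^2\big)g_{\dR^3}\,,\\
b^{-1}\hat\nabla^2b&=-\hat\nabla^2\psi+d\psi\otimes d\psi
=-\nabla^2\psi+7\,d\psi\otimes d\psi-3|\nabla\psi|^2g_{\dR^3}\,.
\end{align*}
When we insert these in \eqref{e:warped} the Hessians cancel, and we find
\begin{align*}
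\Ric|_{T\Omega}&=-3\Delta\psi\,g_{\dR^3}-12\,d\psi\otimes d\psi
\geq-3\big(\Delta\psi+4|\nabla\psi|^2\big)g_{\dR^3}
=-\frac{3\Delta u}{4u}\,g_{\dR^3}\,,\\
\Ric(U,U)&=2\lambda^{-2}e^{2\psi}+e^{-6\psi}\Delta\psi\,.
\end{align*}
The first expression is positive definite by hypothesis. The second is positive for small $\lambda$, because $\Omega$ is compact.
\end{proof}

\subsection{Finishing the Proof of Proposition \ref{p:step1}}

For $\Omega_0$ take the ball $\{|x|\leq1/2\}$ and $u=1-|x|^2$. With $\rho=|x|$, the warping functions of \eqref{e:ansatz} are $f=\rho(1-\rho^2)^{3/4}$ and $b=\lambda(1-\rho^2)^{-1/4}$. Both have positive derivative at $\rho=1/2$, as required.

Now let $k\geq2$. Let $x_1,\ldots,x_k$ be the orbit of a point off the $\qi$-axis under the rotation by $2\pi/k$, and set
\[
u_0(x)\equiv\sum_{a=1}^k|x-x_a|^{-4/5}\,.
\]
Since $\Delta|x|^{-4/5}=-\frac4{25}|x|^{-14/5}$, we have $\Delta u_0<0$ away from the poles. We will make $u_0$ exactly radial near each pole and near infinity. Fix a smooth function $\zeta:\dR\to[0,1]$ with $\zeta=0$ on $(-\infty,2]$ and $\zeta=1$ on $[3,\infty)$.

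Near $x_a$ we have $u_0=|x-x_a|^{-4/5}+u_a$, with $u_a$ smooth and positive. On $\{|x-x_a|\leq3\sigma\}$ replace $u_a$ by $\zeta(|x-x_a|/\sigma)\,u_a$. The Laplacian of this new term is $O(\sigma^{-2})$, while that of the leading term is at most $-\frac4{25}(3\sigma)^{-14/5}$. So the sum has negative Laplacian if $\sigma$ is small.

Near infinity we have $u_0=k|x|^{-4/5}+u_\infty$, with $|\nabla^mu_\infty|=O(|x|^{-9/5-m})$ for $m\leq2$. On $\{|x|\geq2R\}$ replace $u_\infty$ by $(1-\zeta(|x|/R))\,u_\infty$. The Laplacian of this new term is $O(|x|^{-19/5})$ uniformly in $R$, while that of the leading term is $-\frac{4k}{25}|x|^{-14/5}$. So the sum has negative Laplacian if $R$ is large.

Fix such $\sigma$ and $R$, and call the resulting function $u$. It is invariant under the rotation. It is positive, being at each point a convex combination of positive numbers. Apply Lemma \ref{l:ansatz} to $u$ on
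\[
\Omega_k\equiv\{|x|\leq4R\}\setminus\bigcup_a\{|x-x_a|<\sigma\}\,.
\]
For small $\lambda$ this gives $\Ric>0$ and property (1).

Near each boundary sphere we have $u=K\rho^{-4/5}$, where $\rho$ is the Euclidean distance to its center, $K=1$ for the holes, and $K=k$ for the outer sphere. In the coordinate $r\equiv\frac52K^{3/4}\rho^{2/5}$, the metric \eqref{e:ansatz} becomes
\[
dr^2+(2r/5)^2g_{S^2}+\tfrac25\lambda^2K^{-5/4}\,r\,g_{S^3}\,.
\]
This proves (2). The boundary of each hole lies at $r=r_*\equiv\frac52\sigma^{2/5}$. Dividing the whole metric by $r_*^2$ and renaming $r/r_*$ as $r$ gives (3), with $\epsilon^2=2\lambda^2/(5r_*)$. As $r_*$ does not depend on $\lambda$, every sufficiently small $\epsilon$ occurs. \qed

\section{Step 2: Equivariant Twisting}\label{s:step2}

This Section proves Proposition \ref{p:step2}. We first construct the cross sections of the neck, and then assemble them into a cone.

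\subsection{A Segment of Connections}

Fix $\ell\geq1$ and let $F$ be as in \eqref{e:phi}. Then $A\equiv dF\,F^{-1}$ is a one form on $S^3$ with values in $\operatorname{Im}\dH$. For $z\in S^2$ the commutator $[z,A]=zA-Az$ takes values in $T_zS^2$. For $\alpha,\beta>0$ and $\tau\in[0,1]$ we may thus define a metric on $S^2\times S^3$ by
\[
h(\alpha,\beta,\tau)\equiv\alpha^2\big|dz+\tau[z,A]\big|^2+\beta^2g_{S^3}\,.
\]

\begin{lemma}\label{l:twist}
The metrics $h(\alpha,\beta,\tau)$ are invariant under the $\ell$-action and satisfy the following.
\begin{enumerate}
\item $h(\alpha,\beta,0)=\alpha^2g_{S^2}+\beta^2g_{S^3}$ and $h(\alpha,\beta,1)=\phi_\ell^*\,h(\alpha,\beta,0)$.
\item The volume form of $h(\alpha,\beta,\tau)$ is $\alpha^2\beta^3$ times that of $g_{S^2}+g_{S^3}$.
\item There is $\delta=\delta(\ell)>0$ such that $\Ric>4$ whenever $\alpha,\beta\leq2/5$ and either $\tau\in\{0,1\}$ or $\alpha\leq\delta\beta$.
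\end{enumerate}
\end{lemma}

\begin{proof}
The action of $\theta$ conjugates both $z$ and $A$ by $e^{\qi\ell\theta}$. It therefore conjugates $dz+\tau[z,A]$, which preserves its norm. This proves invariance.

Part (1) follows from the identity
\[
d(F^{-1}zF)=F^{-1}\big(dz+[z,A]\big)F\,.
\]
Part (2) holds because $A$ vanishes on vectors tangent to $S^2$, so that the change of coframe caused by $\tau$ is triangular with unit diagonal.

For (3), if $\tau\in\{0,1\}$ then (1) gives $\Ric\geq\min\{\alpha^{-2},2\beta^{-2}\}\geq25/4$. For general $\tau$, the equation $dz=\tau[A,z]$ defines an $SO(3)$ connection on $S^2\times S^3\to S^3$. The metric $\beta^{-2}h=h(\alpha/\beta,1,\tau)$ is the associated metric of Section \ref{ss:submersions}, with base the unit three sphere and fibers of radius $\alpha/\beta$. The base has $\Ric=2$. By \eqref{e:submersion} there is $\delta>0$, independent of $\tau\in[0,1]$, such that $\beta^{-2}h$ has $\Ric\geq1$ if $\alpha/\beta\leq\delta$. In that case $h$ has $\Ric\geq\beta^{-2}\geq25/4$.
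\end{proof}

\subsection{Slowly Varying Cones}

\begin{lemma}\label{l:cone}
Let $h_t$, $t\in[0,1]$, be a smooth family of metrics on a closed five manifold $Y$. Suppose that $\Ric_{h_t}>4h_t$, and that the volume form of $h_t$ has strictly negative $t$-derivative at every point. Then for $r_0>0$ and all sufficiently large $L$, the metric
\[
g\equiv dr^2+r^2h_{t(r)}\,,\qquad t(r)\equiv L^{-1}\log(r/r_0)\,,
\]
has $\Ric>0$ on $[r_0,e^Lr_0]\times Y$.
\end{lemma}

\begin{proof}
Let $E\equiv\frac12h_t^{-1}\partial_th_t$, whose trace is the logarithmic derivative of the volume form. By compactness there is $c>0$ with $\tr E\leq-2c$ and $\Ric_{h_t}\geq(4+2c)h_t$. The shape operator of the slices satisfies
\[
\cS=\frac1r\Big(I+\frac EL\Big)\,,\qquad
\partial_r\cS=\frac1{r^2}\Big(-I-\frac EL+\frac{\partial_tE}{L^2}\Big)\,.
\]
Let $V$ be a $g$-unit vector tangent to a slice, so that $rV$ is an $h_t$-unit vector. For large $L$, the equations \eqref{e:slices} give
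\begin{align*}
r^2\Ric(\partial_r,\partial_r)&=-L^{-1}\tr E+O(L^{-2})\geq c/L\,,\\
r^2|\Ric(\partial_r,V)|&=L^{-1}\big|(\operatorname{div}_{h_t}E-d\tr E)(rV)\big|\leq C/L\,,\\
r^2\Ric(V,V)&=\Ric_{h_t}(rV,rV)-4+O(L^{-1})\geq c\,,
\end{align*}
where all constants depend only on the family $h_t$. The Ricci tensor is therefore positive definite on the span of $\partial_r$ and $V$ once $c^2/L>C^2/L^2$, which holds for large $L$.
\end{proof}

\subsection{Finishing the Proof of Proposition \ref{p:step2}}

Fix $r_0>1/\kappa$ so large that $\alpha_0\equiv f_0/r_0$ and $\beta_0\equiv b_0/r_0$ are at most $2/5$. With $\delta$ as in Lemma \ref{l:twist}, choose smooth functions on $[0,1]$ as follows.
\begin{itemize}
\item The function $\alpha$ takes values in $(0,2/5]$, with $\alpha(0)=\alpha_0$ and $\alpha=2/5$ near $t=1$. It is nonincreasing on $[0,3/4]$, and $\alpha\leq\delta\beta_0/2$ on $[1/4,1/2]$.
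\item The function $\tau$ takes values in $[0,1]$, with $\tau=0$ on $[0,1/4]$ and $\tau=1$ on $[1/2,1]$.
\item The function $\chi$ vanishes on $[0,1/2]$, with $\dot\chi>0$ on $(1/2,1]$ and $\chi(1)=1$.
\end{itemize}
For a parameter $\Lambda>0$ set
\[
\beta(t)\equiv\beta_0\,e^{-t-\Lambda\chi(t)}\,,\qquad h_t\equiv h\big(\alpha(t),\beta(t),\tau(t)\big)\,.
\]

We check the hypotheses of Lemma \ref{l:cone}. We always have $\alpha,\beta\leq2/5$. On $[1/4,1/2]$ we have $\beta\geq\beta_0e^{-1/2}>\beta_0/2$, and so $\alpha\leq\delta\beta$. Elsewhere $\tau\in\{0,1\}$. Hence $\Ric_{h_t}>4h_t$ by Lemma \ref{l:twist}(3). By Lemma \ref{l:twist}(2), the logarithmic derivative of the volume form is
\[
2\dot\alpha/\alpha-3-3\Lambda\dot\chi\,.
\]
This is negative on $[0,3/4]$. It is negative on $[3/4,1]$ as well for all large $\Lambda$, since $\dot\chi$ has a positive minimum there. Thus for every sufficiently small $\epsilon$ we can choose such a $\Lambda$ with
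\[
\beta(1)=\beta_0e^{-1-\Lambda}=\epsilon\,.
\]

With $\epsilon$ and $\Lambda$ now fixed, apply Lemma \ref{l:cone} and put $r_1\equiv e^Lr_0$. The resulting metric has $\Ric>0$ and is invariant under the $\ell$-action. By Lemma \ref{l:twist}(1) it is doubly warped near $r_0$, and is the pullback by $\mathrm{id}\times\phi_\ell$ of a doubly warped metric near $r_1$. At both ends the warping functions are
\[
f(r)=r\,\alpha(t(r))\,,\qquad b(r)=r\,\beta(t(r))\,.
\]
In particular $f(r_0)=f_0$, $b(r_0)=b_0$ and $b(r_1)=\epsilon r_1$, and $f(r)=2r/5$ near $r_1$. Moreover $f'/f$ and $b'/b$ are both $r^{-1}(1+O(L^{-1}))$. Since $1/r_0<\kappa$, the inequalities in (2) and (3) hold for large $L$, as does $r_1\geq r_0+1$. \qed

\section{Step 3: Smoothing the Corners}\label{s:step3}

It remains to prove Proposition \ref{p:step3}. We will mollify $v=\log f$ and $w=\log b$, and use that the expressions \eqref{e:dwRic} are concave in the relevant direction.

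Let $J_-$ and $J_+$ be the left and right $2$-jets of $(v,w)$ at $0$. They have the same zeroth order part, and the jumps
\[
\mu\equiv v'(0^+)-v'(0^-)\,,\qquad\nu\equiv w'(0^+)-w'(0^-)
\]
are nonpositive. Evaluate the three expressions \eqref{e:dwRic} on the jet $J_s\equiv(1-s)J_-+sJ_+$. The results are polynomials of degree at most two in $s$, and the coefficients of $s^2$ are
\[
-2\mu^2-3\nu^2\,,\qquad-\mu(2\mu+3\nu)\,,\qquad-\nu(2\mu+3\nu)\,.
\]
These are nonpositive, so the three polynomials are concave. They are positive at $s=0$ and $s=1$, and therefore at least some $c>0$ on $[0,1]$.

Let $m_\eta\geq0$ be a smooth mollifier supported in $[-\eta,\eta]$. Set $v_\eta\equiv v*m_\eta$ and $w_\eta\equiv w*m_\eta$, and let $s(r)\equiv\int_{-\infty}^rm_\eta\in[0,1]$. As $\eta\to0$ we have, uniformly for $|r|\leq\eta$,
\begin{align*}
v_\eta&=v(0)+o(1)\,,\\
v_\eta'&=(1-s)\,v'(0^-)+s\,v'(0^+)+o(1)\,,\\
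v_\eta''&=(1-s)\,v''(0^-)+s\,v''(0^+)+\mu\,m_\eta(r)+o(1)\,,
\end{align*}
and likewise for $w_\eta$ with $\nu$ in place of $\mu$. The terms $\mu m_\eta$ and $\nu m_\eta$ are nonpositive, so they can only increase the expressions \eqref{e:dwRic}. Hence on $\{|r|\leq\eta\}$ those expressions, evaluated on $(v_\eta,w_\eta)$, are at least $c-o(1)$.

Finally, fix a cutoff function $\zeta$ which equals $1$ near $0$ and is compactly supported in the prescribed neighborhood. Replace $v$ by $v+\zeta\,(v_\eta-v)$ and $w$ by $w+\zeta\,(w_\eta-w)$. The new functions are smooth. For small $\eta$ they equal $v_\eta,w_\eta$ on $\{|r|\leq\eta\}$, where we have just shown that $\Ric>0$. On $\{|r|\geq\eta\}$ the convolution sees only one side of the corner, so the change there tends to zero uniformly in $C^2$, and $\Ric>0$ persists. This proves Proposition \ref{p:step3}, and completes the proof of Theorem \ref{t:main}. \qed

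\end{document}
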